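\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,top=2.5cm,bottom=2.5cm,right=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\title{A short proof of the non-integrability of $n$-centre billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle is attracted by $n$ fixed centres and bounces elastically on a straight wall. By a theorem of Baranzini, if the energy is positive, two of the centres are distinct and the wall is distant, then the billiard map has a symbolic dynamics and no analytic first integral. We give a short, self-contained proof. It uses the shortest paths of one smooth periodic metric on the plane, and needs neither curvature nor uniqueness of minimizers. The same argument yields Baranzini's theorem on two Newtonian centres, without its admissibility condition on the wall.
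\end{abstract}
\maketitle

\section{Introduction}

In a \emph{mechanical billiard}, a particle follows a conservative force field between elastic impacts with a wall. Whether such a system is integrable depends on how the wall sits in the field; many integrable examples are collected in \cite{TZ}. A classical model, due to Boltzmann, has a central force and a straight wall. It is integrable for the Kepler potential \cite{GJ,Felder}, and it becomes chaotic at positive energy when a small attractive term of order $|x|^{-2}$ is added to the potential \cite{DTT}.

This paper concerns a straight wall and the potential
\[
V(x)=\sum_{i=1}^n\frac{m_i}{|x-c_i|^{\alpha_i}},\qquad m_i>0,\quad \alpha_i\ge1,
\]
whose \emph{centres} $c_i\in\R^2$ may be repeated. Without a wall, three distinct centres produce chaos at every positive energy \cite{KK,BK,BC}, but the bounded orbits responsible for it never reach a distant wall. Baranzini \cite{B} showed that the wall-to-wall map is chaotic as well, and that two distinct centres suffice. He minimizes the Jacobi--Maupertuis (JM) length over concatenations of arcs with prescribed winding numbers around two centres. The delicate points are to avoid collisions and to keep the arcs on one side of the wall.

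The closest later work is by Baranzini and Terracini \cite{BT}. They treat two Newtonian centres in a bounded table, using arcs with large winding numbers that shadow the separatrices of the integrable flow. Their method relies on separation of variables, which is not available for general $V$.

We keep the variational scheme of \cite{B} and, like \cite{BT}, use large winding numbers. The new ingredient is an elementary reason why the arcs do not cross the wall. A long minimizer intersects itself, and this makes the minimal length a \emph{concave} function of the winding number. Moving a bounce by a few turns therefore costs almost nothing. A second contact with the wall would let us move the bounce there and cut the corner at the old one, which saves a definite amount of length.

\subsection{Main results}

Fix $h>0$. By a \emph{solution} we always mean a collision-free solution of
\[
\ddot x=\nabla V(x),\qquad \tfrac12|\dot x|^2-V(x)=h .
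\]

\begin{definition}
Let $\{v,w\}$ be a positive orthonormal basis of $\R^2$ and let $d>0$. Put
\[
\ell=\ell_{v,d}=\{x:\langle x,w\rangle=-d\},\qquad \Pi=\{x:\langle x,w\rangle\ge-d\}.
\]
The line $\ell$ is a \emph{wall} if all the centres lie in $\inte\Pi$.
\end{definition}

The phase space of the billiard is the connected analytic surface
\[
\Sigma=\{(x,u): x\in\ell,\ \langle u,w\rangle>0,\ \tfrac12|u|^2-V(x)=h\}\cong\R\times(0,\pi).
\]
The \emph{billiard map} $\Phi$ follows a solution to its first return to $\ell$ and reflects the velocity. It is defined on the open set $U\subset\Sigma$ where this return exists and is transversal, and it is continuous and injective. We call $\Phi$ \emph{analytically integrable} if some non-constant real-analytic $F:\Sigma\to\R$ satisfies $F\circ\Phi=F$ on $U$. On an invariant set $K\subset U$, it is \emph{semi-conjugate to the Bernoulli shift} on a finite alphabet $\cA$ if a continuous surjection $\omega:K\to\cA^\Z$ intertwines $\Phi$ with the shift.

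The first result is \cite[Theorem 1]{B}, including its claim of uniformity in the energy.

\begin{thm}\label{thm:far}
Let $h>0$ and suppose that at least two centres are distinct. There is $d_0>0$ such that, for all $v$ and all $d>d_0$, the billiard map of $\ell_{v,d}$ has the following properties.
\begin{enumerate}
\item[(a)] For each $r\ge2$, it is semi-conjugate on some compact invariant set to the Bernoulli shift on $r$ symbols.
\item[(b)] It is not analytically integrable.
\end{enumerate}
If all $\alpha_i<2$, then $d_0=\max_i 2|c_i|/(2-\alpha_i)$ works for every $h>0$.
\end{thm}

The second result contains \cite[Theorem 2]{B}, where the wall must satisfy an admissibility condition and the factor is a subshift of finite type.

\begin{thm}\label{thm:two}
Let $n=2$, $c_1\ne c_2$ and $\alpha_1=\alpha_2=1$. Then \textup{(a)} and \textup{(b)} hold for every $h>0$ and every wall.
\end{thm}

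\begin{rem}
The proof of Theorem \ref{thm:far} in \cite{B} uses negative curvature, Gauss--Bonnet arguments for uniqueness and confinement of minimizers, an auxiliary region bounded by a geodesic loop, and the collision analysis of \cite{BC,BK}. The two-centre theorem needs a separate proof there, through $C^2$ convergence of minimizers to the separatrices. Here one argument gives both theorems. For (a) it uses only the Hopf--Rinow theorem, the first variation of length and the Jordan curve theorem. For (b) we also use that a plane analytic curve is a locally finite graph. We do not recover the orbits with small winding numbers constructed in \cite[Section 3]{B}; neither theorem needs them.
\end{rem}

\begin{rem}
Several ideas are borrowed. Lemma \ref{lem:LJ}, and its use on a disc centred on the wall, come from \cite{B}. The treatment of collisions (a branched cover, smoothing of cone points, and reversibility at Newtonian centres) is that of Bolotin and Kozlov \cite{BK}; we prove the case we need. Coding orbits by shortest polygons is standard for open billiards, see \cite{Morita}. Exchanging the tails of crossing minimizers goes back to Morse and Hedlund \cite{Morse,Hedlund}, and the function \eqref{eq:excess} is a finite version of the barriers of Aubry--Mather theory \cite{Mather}. Finally, although \cite{BT} is stated for bounded tables, its construction is local at the boundary and already suggests Theorem \ref{thm:two}.
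\end{rem}

Section \ref{sec:setup} introduces the only property of the wall that we use, the existence of a \emph{core}, checks it for distant walls and describes long minimizers. Section \ref{sec:bounce} joins these minimizers into billiard trajectories. Section \ref{sec:two} finds a core for two Newtonian centres, and Section \ref{sec:symbolic} concludes both proofs.

\section{The variational setting}\label{sec:setup}

From now on $c_1\ne c_2$, and we identify $\R^2$ with $\CC$.

\subsection{Cores and the Lagrange--Jacobi inequality}

\begin{definition}
A \emph{core} for the wall $\ell$ is a compact set $C=\{I\le0\}$ disjoint from $\ell$, where $I:\R^2\to\R$ is convex, negative at the centres, smooth away from them, and satisfies along every solution
\begin{equation}\label{eq:core}
I\ge0\ \text{ and }\ \dot I=0\quad\Longrightarrow\quad \ddot I>0 .
\end{equation}
\end{definition}

Thus $C$ is convex, $[c_1,c_2]\subset\inte C$ and $C\subset\inte\Pi$. By \eqref{eq:core}, $I$ has no positive local maximum along a solution.

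\begin{lemma}\label{lem:LJ}
For each $o\in\R^2$ there is $R>\max_i|c_i-o|$ such that $\frac{d^2}{dt^2}|x-o|^2>0$ along solutions whenever $|x-o|\ge R$. If all $\alpha_i<2$, one can take $R=\max_i2|c_i-o|/(2-\alpha_i)$.
\end{lemma}

\begin{proof}
We have
\[
\frac12\frac{d^2}{dt^2}|x-o|^2=2(h+V)+\langle x-o,\nabla V\rangle
\ge 2h+\sum_{i=1}^n\frac{m_i}{|x-c_i|^{\alpha_i}}\Big(2-\alpha_i\frac{|x-o|}{|x-c_i|}\Big).
\]
The sum tends to zero at infinity. If $\alpha_i<2$, its $i$-th term is non-negative for $|x-o|\ge 2|c_i-o|/(2-\alpha_i)$.
\end{proof}

Taking $o=0$ and $I=|x|^2-R^2$, we see that \emph{every $\ell_{v,d}$ with $d>d_0:=R$ is a wall with a core}. In the rest of this section and in the next, $\ell$ is any wall with a core $C$.

\subsection{The JM metric in elliptic coordinates}

By the Maupertuis principle, solutions are the geodesics of $2(h+V)|dx|^2$, up to parametrization. We pull this metric back by
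\[
x=\psi(z)=\frac{c_1+c_2}{2}+\frac{c_1-c_2}{2}\cos z,\qquad z\in\CC .
\]
The map $\psi$ is a covering over $\CC\setminus\{c_1,c_2\}$, with branch points of order two at $\pi\Z$. We have $\psi^{-1}([c_1,c_2])=\R$, and the upper half-plane $\HH$ is the universal cover of $\CC\setminus[c_1,c_2]$, with deck group $2\pi\Z$. The pulled-back metric is $\rho^2|dz|^2$, where
\[
\rho^2=2(h+V(x))\,|x-c_1|\,|x-c_2| .
\]
The factors $|x-c_1|=|c_1-c_2|\,|\sin\frac z2|^2$ and $|x-c_2|=|c_1-c_2|\,|\cos\frac z2|^2$ are smooth in $z$.

Let $\zeta$ lie over a centre, and let $\alpha$ be the largest exponent at that centre. If $\zeta\in\pi\Z$ and $\alpha=1$, then $\rho$ is smooth and positive at $\zeta$. Otherwise we call $\zeta$ a \emph{pole}, and
\begin{equation}\label{eq:pole}
\rho(z)=(\mu+o(1))\,|z-\zeta|^{-\beta}\quad\text{as }z\to\zeta,\qquad \mu,\beta>0,
\end{equation}
with $\beta=\alpha-1$ if $\zeta\in\pi\Z$ and $\beta=\alpha/2$ if not. As $\rho$ is $2\pi$-periodic and tends to infinity with $|\operatorname{Im}z|$, we have $\inf\rho>0$. The poles can be removed without affecting the shortest paths we need.

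\begin{lemma}\label{lem:cap}
There are a closed set $S\subset\psi^{-1}(\inte C)$ containing the poles and a smooth $2\pi$-periodic metric $g\ge(\inf\rho)^2|dz|^2$ on $\CC$, equal to $\rho^2|dz|^2$ outside $S$, such that no $g$-shortest path with ends outside $\psi^{-1}(C)$ meets $S$.
\end{lemma}

\begin{proof}
Consider first the length element $|z|^{-\beta}|dz|$. Any two points of the unit circle are joined in $\{0<|z|\le1\}$ by a path of length at most $\Lambda$, for some constant $\Lambda<2\int_0^1t^{-\beta}dt$. Indeed, for $\beta\ge1$ the integral diverges and we follow the circle. For $\beta<1$, the map $z^{1-\beta}/(1-\beta)$ takes a half-disc containing the two points isometrically onto a Euclidean sector of angle $(1-\beta)\pi$. The chord gives $\Lambda=\frac{2}{1-\beta}\sin\frac{(1-\beta)\pi}{2}<\frac2{1-\beta}$.

Choose $\delta\in(0,1)$ with $\Lambda<2\int_\delta^1t^{-\beta}dt$. By \eqref{eq:pole} and scaling, for small $r$ any two points of $\{|z-\zeta|=r\}$ are joined by a path that is $\rho$-shorter than any two crossings of the annulus $\{\delta r\le|z-\zeta|\le r\}$ taken together. There are finitely many poles modulo $2\pi$, so we may choose the discs $\{|z-\zeta|\le r\}$ periodically, disjoint and over $\inte C$. Let $S$ be the union of the discs $\{|z-\zeta|\le\delta r\}$. Define $g$ by lowering $\rho$ periodically inside $S$ to a smooth function that is at least $\inf\rho$. A path that meets $S$ and has its ends outside $\psi^{-1}(C)$ crosses one of the annuli twice, so it can be shortened.
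\end{proof}

The metric $g$ is complete, so any two points are joined by a shortest geodesic, which we call a \emph{minimizer}. We write $D$ for the $g$-distance and parametrize geodesics by $g$-length. Outside $\inte C$, the projection of a geodesic by $\psi$ is a reparametrized solution.

\subsection{Long minimizers}

Fix $o\in\ell$ and a closed disc $B\supset C$ centred at $o$, with radius at least the $R$ of Lemma \ref{lem:LJ}. Let $W=B\setminus\inte\Pi$ be the half of $B$ behind the wall. Its preimage in $\HH$ is a row of disjoint compact copies of $W$,
\[
W_k=W_0+2\pi k,\qquad k\in\Z .
\]

There is $L$ such that every solution arc in the compact set $B\setminus\inte C$ has JM length less than $L$. Otherwise a limit of longer and longer arcs would stay in this set for all time. The initial conditions of all solutions that do so would then form a non-empty compact invariant set, and a maximum of $I$ on it would contradict \eqref{eq:core}.

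\begin{lemma}\label{lem:long}
Let $N_0$ be large enough, let $\gamma:[0,T]\to\CC$ be a minimizer from a point of $W_j$ to a point of $W_k$, where $|j-k|\ge N_0$, and put $x=\psi\circ\gamma$. Then:
\begin{enumerate}
\item[(i)] $x$ stays in $B$, and $\langle\dot x(0),o-x(0)\rangle>0$ if $x(0)\in\partial B$;
\item[(ii)] $x^{-1}(C)$ is an interval $[t_1,t_2]$ with $t_1\le L$ and $T-t_2\le L$;
\item[(iii)] $x$ avoids the centres and is a reparametrized solution;
\item[(iv)] $\gamma$ meets its translate $\gamma+2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:LJ}, $|x-o|$ has no local maximum outside $B$, so $x$ stays in $B$. By the same lemma, a solution starting on $\partial B$ leaves $B$ at once unless it points strictly inwards.

(ii) For large $N_0$ we have $T>L$, so $x$ meets $C$ within length $L$ of each end. It cannot leave $C$ and come back, since $I$ would have a positive local maximum.

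(iii) On $[0,t_1]\cup[t_2,T]$ the path $\gamma$ cannot meet $\R$, so it stays in $\HH$. By Lemma \ref{lem:cap}, $\gamma$ avoids the poles and is a geodesic of $\rho^2|dz|^2$. It remains to exclude $\gamma(\tau)=\zeta\in\pi\Z$. The half-turn $z\mapsto2\zeta-z$ preserves $\psi$ and $\rho$, so uniqueness for the geodesic equation would give $\gamma(\tau+s)=2\zeta-\gamma(\tau-s)$ whenever both sides are defined. Then $\gamma$ would contain the image of one of its ends under the half-turn. That point lies neither over $C$ nor in $\HH$, a contradiction.

(iv) We may assume $j<k$. The closed convex curve $\partial C$ lifts in $\HH$ to a simple $2\pi$-periodic curve $\Gamma$, and the region above $\Gamma$ covers $\CC\setminus C$. Hence $\gamma([t_1,t_2])$ and its translate lie on or below $\Gamma$, with ends on $\Gamma$. By (ii), for large $N_0$ these ends occur along $\Gamma$ in the order
\[
\gamma(t_1),\qquad\gamma(t_1)+2\pi,\qquad\gamma(t_2),\qquad\gamma(t_2)+2\pi .
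\]
They are interlaced, so the two paths meet by the Jordan curve theorem.
\end{proof}

We fix such an $N_0$, so large that the imaginary axis separates $W_{-N_0}$ from $W_{N_0}$.

\section{From minimizers to billiard trajectories}\label{sec:bounce}

\begin{definition}\label{def:chain}
Let $(k_j)_{j\in\Z}$ be increasing integers with $k_0=0$. A \emph{chain} with \emph{gaps} $k_{j+1}-k_j$ is a sequence of minimizers $\gamma_j$ from $z_j\in W_{k_j}$ to $z_{j+1}\in W_{k_{j+1}}$ such that, for all $j$,
\begin{equation}\label{eq:chain}
z_j\ \text{ minimizes }\ D(z_{j-1},\cdot)+D(\cdot,z_{j+1})\ \text{ on }\ W_{k_j}.
\end{equation}
\end{definition}

\begin{thm}\label{thm:chain}
There is $N$ such that every chain with all gaps at least $N$ projects to a collision-free billiard trajectory in $\Pi$. It meets $\ell$ exactly at the ends of the arcs $\psi\circ\gamma_j$, and does so transversally.
\end{thm}

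The proof compares two quantities: the cost of moving a vertex to a nearby $W_k$, and the gain from cutting the corner at that vertex.

\subsection{Moving a vertex and cutting a corner}

Let $p\in W_{-a}$ and $q\in W_b$, where $a,b\ge N>N_0$. The extra length needed to visit $z$ on the way from $p$ to $q$ is
\begin{equation}\label{eq:excess}
f(z)=D(p,z)+D(z,q)-D(p,q)\ge0 .
\end{equation}

\begin{lemma}\label{lem:move}
There is $M$, independent of $N$, $p$ and $q$, such that for all $y\in W_0$ and all integers $|k|\le N-N_0$,
\[
f(y)\le f(y+2\pi k)+\frac{M|k|}{N-N_0}.
\]
\end{lemma}

\begin{proof}
Let $z=y+2\pi k$ with $|k|\le N-N_0$. By Lemma \ref{lem:long}(iv), a minimizer from $p$ to $z$ meets its translate, which runs from $p+2\pi$ to $z+2\pi$. Exchanging their tails at a common point gives paths from $p$ to $z+2\pi$ and from $p+2\pi$ to $z$, of total length $2D(p,z)$. By periodicity,
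\[
D(p,z+2\pi)+D(p,z-2\pi)\le2D(p,z).
\]
The same holds with $q$ in place of $p$. So $k\mapsto f(y+2\pi k)$ is concave and non-negative for $|k|\le N-N_0$, whence
\[
f(y+2\pi k)\ge\Big(1-\frac{|k|}{N-N_0}\Big)f(y).
\]
It remains to bound $f(y)$. By Lemma \ref{lem:long}(i), a minimizer from $p$ to $q$ meets the compact set $Q=i\R\cap\psi^{-1}(B)$. A detour from there to $y$ and back gives $f(y)\le M:=2\operatorname{diam}_D(Q\cup W_0)$.
\end{proof}

Call a geodesic starting in $W_0$ \emph{inbound} if its projection meets $C$ within length $L$. Put $s_0=\min_{k\ne0}D(W_0,W_k)>0$.

\begin{lemma}\label{lem:corner}
Two inbound geodesics $\gamma_\pm$ from the same point never have opposite initial velocities. The gain
\[
G(s)=2s-D(\gamma_-(s),\gamma_+(s))
\]
is positive for all $s>0$, and $G(s_0)\ge\ve$ for some $\ve>0$ independent of the pair.
\end{lemma}

\begin{proof}
Along the projection of an inbound geodesic, $\dot I(0)<0$. Otherwise $I$ would initially increase, by \eqref{eq:core}, and would have a positive local maximum before $C$ is reached. So the velocities are not opposite. The path from $\gamma_-(s)$ to $\gamma_+(s)$ through the common point therefore has a corner and is not shortest, that is, $G(s)>0$. The initial data of the pairs form a compact set, on which $G(s_0)$ is continuous.
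\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}

Let $k_*=\max\{|k|:D(W_0,W_k)\le L\}$ and fix an integer
\begin{equation}\label{eq:N}
N>N_0+k_*\max\{1,M/\ve\}.
\end{equation}
By periodicity it suffices to study the vertex $z=z_0$. It minimizes on $W_0$ the function $f$ of \eqref{eq:excess} with $p=z_{-1}$ and $q=z_1$. Let $\gamma_-$ and $\gamma_+$ be the two adjacent minimizers, both oriented away from $z$. They are inbound by Lemma \ref{lem:long}(ii). Let $u_\pm$ be the Euclidean unit tangents of their projections at $x=\psi(z)$.

\textbf{Step 1: the reflection law.} Move $x$ along the segment towards any point $x'$ of the convex set $W$. Since $z$ is a minimum point, the first variation of length gives
\[
\langle u_++u_-,x'-x\rangle\le0\qquad\text{for all }x'\in W .
\]
If $x\in\partial B$, the choice $x'=o$ contradicts Lemma \ref{lem:long}(i). So $x\in\inte B$. As $u_++u_-\ne0$ by Lemma \ref{lem:corner}, it follows that $x\in\ell$ and that $u_++u_-$ is a positive multiple of $w$. The unit vectors $u_\pm$ thus have opposite tangential components and equal, positive normal components. This is a transversal elastic reflection of $-u_-$ into $u_+$.

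\textbf{Step 2: no second contact.} Suppose that the projection of $\gamma_+$, say, lies outside $\inte\Pi$ at some time $s>0$ before it reaches $C$. Up to that time $\gamma_+$ stays in $\HH$. By Lemma \ref{lem:long}(i) and (ii), $z'=\gamma_+(s)$ lies in some $W_k$ with $|k|\le k_*$. Put $\sigma=\min\{s,s_0\}$. The shortcut from $\gamma_-(\sigma)$ to $\gamma_+(\sigma)$ produces a path from $p$ to $q$ that still visits $z'$, so
\[
f(z')\le f(z)-G(\sigma)<f(z).
\]
Hence $z'\notin W_0$, which forces $\sigma=s_0$ and $G(\sigma)\ge\ve$. For $y=z'-2\pi k\in W_0$, Lemma \ref{lem:move} and \eqref{eq:N} now give
\[
f(y)\le f(z)-\ve+\frac{Mk_*}{N-N_0}<f(z),
\]
contradicting the minimality of $z$.

By Lemma \ref{lem:long}(ii) and (iii), each $\psi\circ\gamma_j$ is a reparametrized solution made of an initial piece, a piece in $C\subset\inte\Pi$, and a final piece. Step 2, applied at both ends, shows that it lies in $\inte\Pi$ except at its ends. By Step 1, consecutive arcs are joined by transversal elastic reflections at $\ell$. \qed

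\section{Two Newtonian centres}\label{sec:two}

In this case thin confocal ellipses can replace the discs of Lemma \ref{lem:LJ}. Their convexity is classical, and is obtained by separation of variables in \cite{B,BT}. It can also be checked directly.

\begin{lemma}\label{lem:two}
If $n=2$, $c_1\ne c_2$ and $\alpha_1=\alpha_2=1$, then every wall has a core.
\end{lemma}

\begin{proof}
Put $r_i=|x-c_i|$ and $e_i=(x-c_i)/r_i$. The wall misses $[c_1,c_2]$, so we can take $I=r_1+r_2-\lambda$ with $|c_1-c_2|<\lambda<\min_\ell(r_1+r_2)$. Only \eqref{eq:core} needs checking. Off the segment, $e_1$ and $e_2$ form an angle $2\theta<\pi$, and $\langle e_1+e_2,e_i\rangle=2\cos^2\theta$. If $\dot I=\langle\dot x,e_1+e_2\rangle=0$, then $\langle\dot x,e_i\rangle^2=|\dot x|^2\sin^2\theta$. Using $|\dot x|^2=2(h+V)$, we get
\[
\ddot I=\sum_{i=1}^2\frac{|\dot x|^2-\langle\dot x,e_i\rangle^2}{r_i}+\langle e_1+e_2,\ddot x\rangle
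=\cos^2\theta\sum_{i=1}^2\Big(\frac{|\dot x|^2}{r_i}-\frac{2m_i}{r_i^2}\Big)
=2\cos^2\theta\,\frac{h(r_1+r_2)+m_1+m_2}{r_1r_2},
\]
which is positive.
\end{proof}

\section{Symbolic dynamics and first integrals}\label{sec:symbolic}

\begin{prop}\label{prop:shift}
Suppose that the wall has a core. Let $N$ be as in Theorem \ref{thm:chain} and let $\cA$ be a non-empty finite set of integers, all at least $N$. Then $\Phi$ is semi-conjugate on a compact invariant set to the Bernoulli shift on $\cA$.
\end{prop}

\begin{proof}
Let $X$ be the set of chains with gaps in $\cA$. Describe each $\gamma_j$ by its initial vector and its length, and give $X$ the product topology. For each $j$ these data range in a compact set, and the conditions of Definition \ref{def:chain} are closed. So $X$ is compact, and the sequence of gaps defines a continuous map $X\to\cA^\Z$.

This map is onto. Given the gaps, minimize $\sum_{j=-t}^{t-1}D(z_j,z_{j+1})$ on the compact space $\prod_{j\in\Z}W_{k_j}$. A minimum point satisfies \eqref{eq:chain} for $|j|<t$, so a limit point as $t\to\infty$ satisfies it for all $j$. Joining consecutive vertices by minimizers gives a chain.

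By Theorem \ref{thm:chain}, the initial condition of the solution $\psi\circ\gamma_0$ defines a continuous map $X\to U$. It is injective: the initial condition determines the billiard trajectory, which avoids $c_1$ and $c_2$ and so has a unique lift starting in $W_0$. Hence it is a homeomorphism onto a compact set $K$. It conjugates $\Phi|_K$ to the bijection $(\gamma_j)_j\mapsto(\gamma_{j+1}-2\pi k_1)_j$ of $X$, which shifts the gaps.
\end{proof}

That chaos obstructs integrability is a familiar principle, see \cite{Moser,Paternain}. The version below needs no hyperbolicity, and its proof is the usual count of itineraries for interval exchanges. We use one fact, a special case of the triangulation theorem of \cite{Loj}: \emph{a level set of a non-constant real-analytic function on a connected open subset of $\R^2$ is a locally finite graph, possibly with isolated vertices.}

\begin{prop}\label{prop:integral}
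If $\Phi$ is semi-conjugate on a compact invariant set $K$ to the Bernoulli shift on two symbols, then $\Phi$ is not analytically integrable.
\end{prop}

\begin{proof}
Let $\omega:K\to\{0,1\}^\Z$ be the semi-conjugacy, and choose disjoint open sets $U_0,U_1\subset U$ containing the compact sets $\{\omega_0=0\}$ and $\{\omega_0=1\}$. Suppose that $F$ is a non-constant analytic first integral. Pick $\xi\in K$ such that $(\omega_j(\xi))_{j\ge0}$ contains every finite word, and put $Z=\{F=F(\xi)\}$ and $K'=K\cap Z$. Then $K'$ is compact and invariant, and for each $t$ the word $(\omega_0,\dots,\omega_{t-1})$ takes all $2^t$ values on $K'$.

Subdivide the graph $Z$ so that each of the finitely many closed edges meeting $K'$ lies in $U_0$ or in $U_1$. Call these edges \emph{marked}. Let $E$ be the finite set formed by their ends and by the isolated vertices in $K'$. The open marked edges cover $K'\setminus E$, and each is a connected component of $Z\setminus E$.

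Since $\Phi$ is injective, $E_t=\bigcup_{0\le j<t}\Phi^{-j}(E)$ has at most $t|E|$ points. These cut the open marked edges into $O(t)$ arcs. Let $J$ be one of these arcs that meets $K'$. By induction on $j<t$, the image $\Phi^j(J)$ is defined and is a connected subset of $Z\setminus E$ meeting $K'$, so it lies in one marked edge. Hence $(\omega_0,\dots,\omega_{t-1})$ is constant on $J\cap K'$. Counting the arcs and the points of $E_t$ gives $2^t=O(t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:far} and \ref{thm:two}]
The wall has a core. For Theorem \ref{thm:far} this is Lemma \ref{lem:LJ} with $o=0$ and $d_0=R$, and for Theorem \ref{thm:two} it is Lemma \ref{lem:two}. Proposition \ref{prop:shift} with $\cA=\{N,\dots,N+r-1\}$ gives (a), and Proposition \ref{prop:integral} then gives (b).
\end{proof}

\end{document}
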